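\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cale}{\mathcal{E}}
\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\pilevel}[1]{\ensuremath{\Pi^p_{#1}}}

\title{A Simple Proof of the Complexity of\\
Online Bribery in Sequential Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online bribery, votes are revealed one at a time, and the briber must
decide on the spot whether to replace each one. Hemaspaandra, Hemaspaandra,
and Rothe classified this problem for election systems with polynomial-time
winner problems: It is in \pspace, it is in \pilevel{2k+1} when at most $k$
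bribes are allowed, and both bounds are tight.

We give a short, self-contained proof of this classification. For the
\pilevel{2k+1} bound, we show that the adversary loses nothing by announcing
all remaining votes at once, provided it may revise them after each bribe.
That leaves a game of only $2k+1$ moves. This argument also closes a gap in
the original proof. For the lower bounds, one election system, defined in one
sentence, and one reduction handle all sixteen problem variants and
every~$k$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In computational social choice, bribery problems ask whether an outside
agent with limited resources can obtain a desired election outcome by changing
votes~\cite{FHH09}. Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR21}
introduced the online version, in which the voters appear in a known order.
The briber learns a voter's planned vote only when that voter appears, and can
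replace it only then. The question is whether the briber can guarantee
success, whatever the later votes turn out to be.

The central result of that paper determines how hard this question can be when
winners are easy to compute. Its most striking part concerns a fixed bound $k$
on the number of bribes. The briber still faces a decision at every voter, so
the problem's definition has unboundedly many quantifier alternations. Yet the
problem lies in \pilevel{2k+1}, and for some election systems it is complete
for that class.

We reprove the whole classification, with or without prices, with or without
weights, and for both constructive and destructive goals. The results are
arranged as follows.
\begin{enumerate}
\item Sections~\ref{sec:unlimited} and~\ref{sec:limited} prove the \pspace\
  and \pilevel{2k+1} upper bounds \cite[Theorems~4.1 and~4.4]{HHR21},
  including their extensions to winner problems in \pspace\ and in
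  $\np\cap\conp$, respectively. The original route to the second bound is a
  theorem about weight-bounded alternating Turing machines
  \cite[Theorem~4.3]{HHR21}. We do not need that theorem, but we obtain it too
  in a few lines.
\item Section~\ref{sec:lower} proves the matching lower bounds
  \cite[Theorem~4.5]{HHR21}. Our statement is slightly stronger, in that the
  election system depends neither on the problem variant nor on~$k$.
\end{enumerate}
Appendix~\ref{sec:gap} explains the gap in the original upper-bound proof.

\section{Related Work}\label{sec:related}

The model and the classification are due to Hemaspaandra, Hemaspaandra, and
Rothe~\cite{HHR21}, whose proof is the only earlier one we know of. Our
theorem references and comments concern the arXiv version dated October~24,
2021. That paper also treats specific systems, such as Plurality and Approval,
which we do not revisit.

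The work closest to our upper-bound argument is the same authors' paper on
online voter control~\cite{HHR17}. It shows that a polynomial-time alternating
Turing machine accepts a \conp\ set if each accepting path existentially
guesses the bit~1 at most $k$ times. The proof is an induction on $k$ that
follows the computation along existential guesses of~0 and branches off at the
first~1. Our announcements recast that idea in terms of strategies. In this
form it needs no induction, and it applies to bribes, for which there are
exponentially many choices. The bribery paper~\cite{HHR21} takes a different
approach, through disjunctive truth-table reductions.

Our lower bound keeps two earlier ideas. Using a candidate's name to carry a
formula whose $i$th block of variables is set by the $i$th voter comes from
the work on online manipulation~\cite{HHR14}. Adding one conjunct per
existential block, to dictate whom the briber must bribe, is the
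``preinsulation'' of~\cite{HHR21}. What we simplify is the election system,
and with it the reduction and the case analysis.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basics}\label{sec:basics}

Hardness and completeness refer to polynomial-time many-one reductions. We use
two standard facts from complexity theory.

\begin{fact}[\cite{Sto76,Wra76}]\label{f:quantifiers}
Fix $k\geq 0$. If $R$ is a polynomial-time predicate and the $y_i$ range over
strings of length polynomially bounded in $|x|$, then
\[
\{x \mid (\forall y_1)(\exists y_2)\cdots(\forall y_{2k+1})\,
R(x,y_1,\dots,y_{2k+1})\} \in \pilevel{2k+1}.
\]
\end{fact}

The same holds for $R\in\conp$, since the universal quantifier of $R$ merges
with $(\forall y_{2k+1})$.

\begin{fact}[\cite{SM73,Sto76,Wra76}]\label{f:qbf}
Consider quantified boolean formulas
\begin{equation}\label{e:qbf}
\Phi=(\forall X_1)(\exists X_2)\cdots(\forall X_{2k+1})\,F,
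\qquad X_i=\{x_{i,1},\dots,x_{i,m}\},
\end{equation}
where $F$ is a propositional formula over these variables. Deciding whether
$\Phi$ is true is \pilevel{2k+1}-complete for each fixed $k\geq 0$, and is
\pspace-complete when $k$ may vary.
\end{fact}

(Dummy variables give the blocks equal size and, when $k$ varies, make the
first and last blocks universal.)

A \emph{polynomial game} assigns to each input $x$ a two-player game of
perfect information without draws. We call the players the \emph{briber} and
the \emph{adversary}. A \emph{position} is a legal sequence of moves from the
start, and a \emph{play} is a position at which the game is over. Every other
position has at least one legal move. Moves are strings, and both their length
and their number in a play are polynomially bounded in $|x|$. Given $x$ and a
sequence of moves, one can determine in polynomial time whether it is a
position, whether it is a play, and whose turn it is. The complexity of
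deciding who has won a play will be specified separately.

A position \emph{follows} a player's strategy if all of that player's moves in
it are the ones the strategy prescribes. Since the games are finite, exactly
one player has a winning strategy. The \emph{language} of a polynomial game is
the set of inputs on which the briber does.

\subsection{Online Bribery in Sequential Elections}\label{sec:model}

We recall the model of~\cite{HHR21}. An election consists of a set $C$ of
named candidates and a collection of votes. Each vote is a voter name together
with a total order on~$C$, which we call a ballot. An election system $\cale$
maps each election to a possibly empty set of winners, and its \emph{winner
problem} asks whether a given candidate wins a given election. In the weighted
winner problem, a vote of weight $w$ stands for $w$ copies of that vote.
Weights and prices are nonnegative integers written in binary.

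An instance of online bribery is a tuple $(C,V,\sigma,d,B)$. Here
$V=(V_{<u},u,V_{>u})$ lists the voters in voting order, with their prices and
weights in the variants that have them. It records the ballots cast by the
past voters $V_{<u}$, which of those voters were bribed, and the ballot planned
by the current voter~$u$. The order $\sigma$ on $C$ and the candidate $d$
specify the briber's goal. The \emph{constructive} goal is that some
$c\geq_\sigma d$ wins, and the \emph{destructive} goal is that no
$c\leq_\sigma d$ wins. The limit $B$ bounds the number of bribed voters or, in
the priced variants, their total price.

The choices of priced or unpriced, weighted or unweighted, and constructive or
destructive give eight \emph{online $\cale$-bribery problems}. For each fixed
$k\geq0$, each of these has a \emph{$[k]$-version}, in which at most $k$ voters
may be bribed. This limit replaces $B$ in the unpriced variants and is imposed
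alongside $B$ in the priced ones. Past bribes count toward all limits. The
\emph{relevant} winner problem is the weighted one for the weighted variants
and the unweighted one otherwise.

Each of these problems is the language of the following polynomial game.
First the briber either \emph{passes}, letting $u$ cast the planned ballot, or
bribes $u$ by naming a replacement. Then, for each voter of $V_{>u}$ in turn,
the adversary names a planned ballot, and the briber passes or names a
replacement. The briber wins a play if all limits are respected and the
resulting election meets the goal. (Scoring a violation of a limit as a loss
is equivalent to forbidding it. Malformed inputs are immediate losses.)

\subsection{A Brief Discussion of the Proofs}\label{sec:discussion}

The bribery game is long, but a briber who has only $k$ bribes nearly always
passes. An adversary with a winning strategy can work out in advance how it
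will answer any run of passes, so it can safely disclose those answers. A
briber with a winning strategy can simply ignore the advance notice. Thus each
stretch between two bribes shrinks to a single move. This observation replaces
the machine simulation, the enumeration of bit-vectors, and the truth-table
closure properties used in~\cite{HHR21}. It also handles $\np\cap\conp$ winner
problems without a lowness theorem.

For the lower bounds, we let each candidate's name be a statement about the
ballots, and we elect the candidates whose statements are true. The system
then has no need to select a special candidate, sort the voters, discard the
current voter, or check block counts and sizes. Destructive goals are obtained
by negating the statement.

\section{General Upper Bounds and Matching Lower Bounds}\label{sec:general}

\subsection{The Upper Bound Without a Fixed Number of Bribes}
\label{sec:unlimited}

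\begin{theorem}\label{t:pspace}
Each of the eight online $\cale$-bribery problems is in \pspace\ if the
relevant winner problem of $\cale$ is in \pspace.
\end{theorem}

\begin{proof}
Evaluate the game tree depth-first. Positions have polynomial size, and each
play is scored by checking the limits and solving at most $\|C\|$ instances of
the winner problem.
\end{proof}

\subsection{The Upper Bound With a Fixed Number of Bribes}\label{sec:limited}

\subsubsection{A Result about Games}

\begin{lemma}\label{l:games}
Fix $k\geq0$, and consider a polynomial game in which
\begin{enumerate}
\item[(a)] a special move, ``pass,'' is legal at each of the briber's turns,
\item[(b)] the briber loses every play in which it makes more than $k$ moves
  other than passes, and
\item[(c)] deciding whether the briber has won a given play is in \conp.
\end{enumerate}
Then the language of the game is in \pilevel{2k+1}.
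\end{lemma}

\begin{proof}
We define a \emph{short game}. It maintains a position $p$ of the original
game, initially the empty one, and repeats two steps.
\begin{enumerate}
\item The adversary \emph{announces} a play $z$ that extends $p$ and in which
  the briber only passes after~$p$.
\item The briber either \emph{accepts} $z$, ending the game, or
  \emph{interrupts}. To interrupt, it chooses a prefix $q$ of $z$ that extends
  or equals $p$ and at which it is the briber's turn, and a legal move $w$ at
  $q$ other than a pass. The new $p$ is $qw$.
\end{enumerate}
After $k$ interruptions, the next announcement is accepted automatically. The
winner of the short game is the winner of the accepted play. By~(a) an
announcement always exists. Note that the number of interruptions so far
equals the number of the briber's nonpass moves in~$p$.

We claim that whoever has a winning strategy in the original game also wins
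the short game, by making sure that $p$ always follows that strategy.

Suppose the adversary has a winning strategy $T$. It announces the play $z$
that arises from $p$ when it uses $T$ and the briber always passes. Then $z$
follows~$T$. So does each position $qw$ that an interruption can produce,
since $w$ is a move of the briber. Hence the accepted play follows $T$, and
the adversary wins.

Suppose the briber has a winning strategy $S$. If the announced play $z$
follows $S$, the briber accepts and wins. Otherwise, let $q$ be the first
position at which $z$ departs from~$S$, and let $w$ be the move that $S$
prescribes there. Since $p$ follows $S$, the position $q$ extends or
equals~$p$. So $z$ passes at $q$, and $w$ is not a pass. The position $qw$
follows $S$, so it extends to a play won by the briber, and by~(b) it contains
at most $k$ nonpass moves of the briber. Thus fewer than $k$ interruptions have
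been used, and the briber interrupts with $q$ and~$w$. This proves the claim.

The short game consists of at most $k+1$ announcements alternating with at
most $k$ replies, all of polynomial length. So the briber wins it on input $x$
exactly if
\[
(\forall y_1)(\exists y_2)\cdots(\forall y_{2k+1})\,R(x,y_1,\dots,y_{2k+1}),
\]
where $R$ says that the briber wins when the $y_i$ are read as the successive
moves of the short game. (Strings after an acceptance are ignored, and the
first player to move illegally loses.) Legality can be checked in polynomial
time, so $R\in\conp$ by~(c), and Fact~\ref{f:quantifiers} applies.
\end{proof}

\subsubsection{Applying the Result to Online Bribery}

\begin{theorem}\label{t:limited}
For each $k\geq0$, the $[k]$-version of each of the eight online
$\cale$-bribery problems is in \pilevel{2k+1} if the relevant winner problem
of $\cale$ is in \p, or even in $\np\cap\conp$.
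\end{theorem}

\begin{proof}
The game of Section~\ref{sec:model} satisfies (a) and~(b) of
Lemma~\ref{l:games} by definition. For~(c), every lost play has a short
certificate. A violated limit can be seen directly. A failed constructive goal
is certified by nonwinning certificates for all $c\geq_\sigma d$, and a failed
destructive goal by a winning certificate for one $c\leq_\sigma d$.
\end{proof}

\subsubsection{Applying the Result to Alternating Turing Machines}

This section is not needed for the bribery results. As in~\cite{HHR21}, each
nonleaf node in the computation tree of an alternating Turing
machine~\cite{CKS81} is existential or universal, and has either two children,
reached by the guesses 0 and~1, or one child, reached by the guess~0. The
\emph{weight} of a path is the number of its maximal segments of existential
nodes whose string of guesses is not the one-bit string~0.

\begin{theorem}\label{t:atm}
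Fix $k\geq 0$. If every accepting path of a polynomial-time alternating Turing
machine $M$ has weight at most $k$, then $L(M)\in\pilevel{2k+1}$.
\end{theorem}

\begin{proof}
Let the players walk down the computation tree from its root. At a universal
node, the adversary picks a child. At an existential node, the briber picks, as
one move, all the guesses on a path to the next universal node or leaf. The
move~0 serves as the pass. Where 0 is not such a move, we add a pass that loses
at once. The briber wins on reaching an accepting leaf.

An existential node evaluates to true exactly if some move from it leads to a
true node, and a universal node exactly if all do. So this polynomial game has
language $L(M)$. In a play won by the briber, the number of its nonpass moves
is the weight of an accepting path, and so is at most~$k$. Now apply
Lemma~\ref{l:games}.
\end{proof}

\subsection{Matching Lower Bounds}\label{sec:lower}

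\begin{theorem}\label{t:lower}
There is an election system $\cale$, with unweighted and weighted winner
problems in \p, such that
\begin{enumerate}
\item all eight online $\cale$-bribery problems are \pspace-complete, and
\item for every $k\geq0$, all eight $[k]$-versions are
  \pilevel{2k+1}-complete.
\end{enumerate}
\end{theorem}

By Theorems~\ref{t:pspace} and~\ref{t:limited}, it suffices to construct
$\cale$ and prove hardness.

\subsubsection{The Election System $\cale$}

Fix a standard encoding, as names, of the natural numbers and of the
propositional formulas over the variables $x_{i,j}$, $i,j\geq0$, such that no
name encodes both a number and a formula. The system is this.
\begin{quote}
Candidate $c$ wins exactly if its name is a formula that is true when each
$x_{i,j}$ is read as ``some voter named $i$ ranks a candidate named $j$
above~$c$.''
\end{quote}
The winner problem is in \p, as it amounts to evaluating one formula. So is the
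weighted winner problem: Repeating a vote changes nothing, so one drops the
votes of weight~0 and ignores the other weights.

\subsubsection{The Reduction}

Given $\Phi$ as in~\eqref{e:qbf}, let
\[
G = F\wedge x_{2,0}\wedge x_{4,0}\wedge\dots\wedge x_{2k,0}
\]
(so $G=F$ if $k=0$), and build the following instance.
\begin{enumerate}
\item The candidates are $0,1,\dots,m$ and~$d$. In the constructive case, $d$
  is named $G$ and is first in~$\sigma$. In the destructive case, $d$ is named
  $\neg G$ and is last in~$\sigma$. The rest of $\sigma$ is arbitrary.
\item The voters are $0,1,\dots,2k+1$, in that order. The current voter is
  $u=0$, with an arbitrary planned ballot.
\item All prices and weights, where present, are~1, and the limit $B$, where
  present, is~$k$.
\end{enumerate}
This takes polynomial time, even when $k$ varies. In every variant, the briber
wins a play exactly if it bribes at most $k$ voters and $G$ is true, where
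$x_{i,j}$ means that voter $i$ ranks $j$ above~$d$. The ballot cast by voter
$i$ determines $x_{i,0},\dots,x_{i,m}$, and can give them any values.

Suppose $\Phi$ is true, and fix a winning strategy for its existential player.
The briber bribes exactly the voters $i=2,4,\dots,2k$. Each replacement ballot
makes $x_{i,0}$ true and sets $X_i$ as that strategy prescribes, given the
values already cast for $X_1,\dots,X_{i-1}$. This uses $k$ bribes and makes $G$
true.

Suppose $\Phi$ is false, and fix a winning strategy for its universal player.
For odd $i$, the adversary names a ballot that sets $X_i$ as that strategy
prescribes, given the values already cast. For $i=2,4,\dots,2k$, it names a
ballot that ranks $d$ first. Consider any resulting play with at most $k$
bribes. If some voter $i\in\{2,4,\dots,2k\}$ is not bribed, then $x_{i,0}$ is
false. If all $k$ of them are bribed, then no odd voter is, so the universal
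strategy is carried out and $F$ is false. Either way, $G$ is false.

Thus the briber has a winning strategy exactly if $\Phi$ is true. By
Fact~\ref{f:qbf}, letting $k$ vary proves the first part of
Theorem~\ref{t:lower}, and fixing $k$ proves the second.\qed

\section{Conclusions}\label{sec:conclusions}

The $2k+1$ quantifiers in the complexity of online bribery have a direct
meaning: They are $k$ bribes, placed between $k+1$ announcements of the
remaining votes. A single election system shows that this bound and the
\pspace\ bound are tight in all variants. Lemma~\ref{l:games} does not depend
on how bribes are priced. So the \pilevel{2k+1} bound also holds when the price
of a bribe is any polynomial-time computable function of the voter, the
planned ballot, and the replacement, as long as at most $k$ voters may be
bribed.

\appendix

\section{Appendix: A Discussion of the Original Upper-Bound Proof}
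\label{sec:gap}

The proof of \cite[Theorem~4.3]{HHR21}, on which that paper's \pilevel{2k+1}
bound for bribery rests, fixes in advance where the nontrivial existential
guesses occur. For a bit-vector $s$, it restricts $M$ so that, on every path,
the $i$th maximal existential segment must guess the string~0 whenever $s_i=0$.
Its truth-table reduction requires that $M$ accept an input exactly if some
such restriction, with at most $k$ ones in~$s$, accepts that input.

This fails already for $k=1$. Let $M$ universally guess a bit $a$, then
existentially guess bits $e_1$ and $e_2$ with a one-child universal step
between them, and accept exactly if $(e_1,e_2)=(a,1-a)$. (All deterministic
steps are one-child universal steps.) Then $M$ accepts every input, and each
accepting path has weight~1. But if $s_1=0$, the branch $a=1$ rejects, and if
$s_2=0$, the branch $a=0$ rejects. So no restriction with at most one~1
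accepts.

In terms of bribery, the right voter to bribe may depend on the votes revealed
so far. The short game of Lemma~\ref{l:games} allows for this, since the briber
chooses where to interrupt after seeing the announcement. By
Theorems~\ref{t:limited} and~\ref{t:atm}, the affected statements
of~\cite{HHR21} are correct as they stand.

\end{document}
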